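\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\kk{\Bbbk}
\newcommand\cB{\mathcal{B}}
\newcommand\cX{\mathcal{X}}
\newcommand\gl{\mathrm{gl}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Positive entries and lattice walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any set of moves of degree at most $t$ connects any two
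points of a fiber whose entries are all at least $t-1$.  The bound is
sharp and does not depend on the dimension or on the number of moves.
Algebraically, an ideal generated by differences of monomials of
degree at most $t$ is saturated by a single quotient, by the $(t-1)$st
power of the product of the variables.  Once the entries exceed a
constant multiple of $t$, the connecting paths can be taken of
polynomial length.

As a consequence we obtain a Hammersley--Clifford theorem for
contingency tables: for every graphical model, on any state space, the
quadratic conditional independence moves connect all strictly positive
tables with the same marginals.  These moves therefore connect every
fiber when entries may drop to $-1$.  Positivity of the entries cannot
be weakened to positivity of the marginals.  If all variables have at
least four levels, then the positive margins property of Kahle, Rauh,
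and Sullivant holds only for chordal graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a finite set $\cB\subset\ZZ^n$ of \emph{moves}.  A walk on
$\NN^n$ may add or subtract one move at a time, provided that no entry
becomes negative, and two points are \emph{connected} if such a walk
leads from one to the other.  A walk starting at $u$ stays in the
\emph{fiber} $(u+\ZZ\cB)\cap\NN^n$, and the basic problem is to
determine how much of the fiber it reaches.  In statistics the fiber
is the set of contingency tables with prescribed marginals, and the
walk is the Markov chain behind an exact conditional test~\cite{DS}.
A \emph{Markov basis} connects every fiber.  But Markov bases are
arbitrarily complicated already for three-way tables~\cite{DO}, while
the lattice is usually generated by a few kinds of very simple moves.

There are two established ways to make do with simple moves.  The
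first is to restrict the marginals.  Kahle, Rauh, and
Sullivant~\cite{KRS} investigated when the quadratic moves of a
graphical model connect all fibers with positive marginals.  They
proved that this is so for binary cycles, among other graphs, and gave
counterexamples built from orthogonal Latin squares.  Their proofs
start from a Markov basis, and they asked for arguments that do not
need one.

The second way, proposed by Bunea and Besag~\cite{BB} and developed
in~\cite{CDDH}, is to let the entries drop to $-q$ along the way.
After a translation, this asks whether all points of a fiber with
entries at least $q$ are connected.  Some $q$ always
works~\cite[Lemma~12.2]{Stu}, and Almendra-Hern\'andez, De Loera, and
Petrovi\'c~\cite{ADP} showed that no single $q$ works for all models.
The value $q=1$ has been established for particular formats of
three-way tables~\cite{BB,YB}.  The general bounds known to us come
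from reordering a sum of moves by the Steinitz lemma~\cite{GS} or its
refinements~\cite{Ban}, and they grow with the size of the problem.

In this paper we show that $q$ is controlled by the degree of the moves
alone.  For moves of degree at most $t$ one can take $q=t-1$, and in
general no smaller value (Theorem~\ref{thm:main}).  In particular,
$q=1$ works for every set of quadratic moves.

The result has an algebraic form.  Write $m=m^+-m^-$ with
$m^+,m^-\in\NN^n$ of disjoint supports, let $\kk$ be a field, and put
\[
I_\cB=\langle p^{m^+}-p^{m^-} : m\in\cB\rangle
\subseteq\kk[p_1,\dots,p_n].
\]
We use the following standard translation; see~\cite{DES}.

\begin{prop}
\label{prop:DES}
Points $u,v\in\NN^n$ are connected by $\cB$ exactly when
$p^u-p^v\in I_\cB$.
\end{prop}

Section~\ref{sec:walks} states the main theorem, derives from it a
sharp bound on the exponent needed to saturate a binomial ideal, and
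bounds the length of the connecting paths.  Section~\ref{sec:models}
recalls hierarchical and graphical models.  In
Section~\ref{sec:graphical} we deduce that the quadratic moves of any
graphical model connect its strictly positive tables
(Theorem~\ref{thm:HC}).  There we also determine the graphical models
with the positive margins property when all variables have at least
four levels (Theorem~\ref{thm:chordal}).

The main theorem is proved in Section~\ref{sec:cubes}, without Markov
bases or primary decomposition.  Its starting point is the rounding
method of Beck and Fiala~\cite{BF}, in the one-sided form due to Karp,
Leighton, Rivest, Thompson, Vazirani, and Vazirani~\cite{KLRTVV}.
That method rounds a single real point to a nearby lattice point.  We
round a whole path, pushing it into ever smaller faces of a cubical
grid in the manner of the Federer--Fleming deformation~\cite{FF}.
Sections~\ref{sec:short} and~\ref{sec:cycles} contain the remaining
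proofs.

Several problems are left open.  Our results concern irreducibility
and distances, and give no bound on mixing times.  We have no
polynomial bound on the length of the paths at the sharp threshold.
Finally, our classification does not cover models with binary or
ternary variables.

\section{Lattice walks, binomial ideals, and positive entries}
\label{sec:walks}

For $a\in\NN^n$ let $|a|=\sum_i a_i$.  The \emph{degree} of a move $m$
is $\max\{|m^+|,|m^-|\}$, and moves of degree two are
\emph{quadratic}.  We write $\one$ for the vector of ones.  The
lattice $\ZZ\cB$ need not be saturated.

\begin{thm}
\label{thm:main}
Suppose that all moves in $\cB$ have degree at most $t$.  If
$u,v\in\NN^n$ satisfy $u-v\in\ZZ\cB$, and all entries of $u$ and $v$
are at least $t-1$, then $u$ and $v$ are connected by $\cB$.
\end{thm}

The following example shows that the bound is attained for every $t$.

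\begin{example}
\label{ex:sharp}
Let $t\ge2$ and
\[
\cB=\{(t-1,\,1-t,\,1,\,-1),\ (t-1,\,1-t,\,0,\,0)\}.
\]
The points $u=(t-2)\one+e_3$ and $v=(t-2)\one+e_4$ lie in the same
fiber, and their entries are at least $t-2$.  Every step subtracts
$t-1$ from one of the first two entries, so no step is possible
at~$u$.\qed
\end{example}

In Section~\ref{sec:cubes} we prove a more flexible statement, in
which each coordinate has its own threshold.  Theorem~\ref{thm:main}
is the case $t_1=\dots=t_n=t$.

\begin{thm}
\label{thm:weighted}
Let $t_1,\dots,t_n$ be positive integers such that
\begin{equation}
\label{eq:weights}
\sum_{i=1}^n\frac{m_i^+}{t_i}\le1
\quad\text{and}\quad
\sum_{i=1}^n\frac{m_i^-}{t_i}\le1
\qquad\text{for all }m\in\cB.
\end{equation}
If $u-v\in\ZZ\cB$, where $u,v\in\NN^n$ satisfy $u_i,v_i\ge t_i-1$ for
all $i$, then $u$ and $v$ are connected by $\cB$.
\end{thm}

The extra flexibility lets us treat binomials whose two terms have a
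common factor.  Put $\pi=p_1\cdots p_n$.

\begin{cor}
\label{cor:ideal}
Let $I\subseteq\kk[p_1,\dots,p_n]$ be generated by binomials $p^a-p^b$
with $|a|,|b|\le t$, where $t\ge 1$.  Then
\[
I:\pi^\infty=I:\pi^{t-1}
\qquad\text{and}\qquad
I=(I:\pi^\infty)\cap\bigl(I+\langle\pi^{t-1}\rangle\bigr).
\]
\end{cor}

\begin{proof}
Let $L$ be the lattice spanned by the differences $a-b$.  The ideal
$I:\pi^\infty$ is generated by the binomials $p^u-p^v$ with
$u-v\in L$~\cite[Section~2]{ES}.  For each generator $g=p^a-p^b$
introduce a new coordinate, with variable $q_g$ and threshold $t_g=1$,
and the two moves $a-e_g$ and $b-e_g$.  With threshold $t$ on the old
coordinates, condition~\eqref{eq:weights} holds.  By
Theorem~\ref{thm:weighted} and Proposition~\ref{prop:DES}, if
$u-v\in L$, then $\pi^{t-1}(p^u-p^v)$ lies in the ideal generated by
all $p^a-q_g$ and $p^b-q_g$.  The substitution $q_g\mapsto p^a$ maps
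that ideal into $I$, which proves the first equality.

For the second, let $f=\pi^{t-1}$.  If $h+cf\in I:f$ with $h\in I$,
then $c\in I:f^2=I:f$, and so $h+cf\in I$.  The other inclusion is
clear.
\end{proof}

Thus $I$ has a primary decomposition in which every component either
is a component of the lattice ideal $I:\pi^\infty$ or
contains~$\pi^{t-1}$.  Moreover, for monomials $p^u$ and $p^v$
divisible by $\pi^{t-1}$, deciding whether $p^u-p^v\in I$ amounts to
solving linear equations over~$\ZZ$.  For arbitrary monomials this
problem requires exponential space~\cite{MM}.

\begin{remark}
Upper bounds $u\le w$ on the entries can be included by applying
Theorem~\ref{thm:main} to the points $(u,w-u)$ and the moves $(m,-m)$.
Two points of a fiber whose entries stay at distance at least $2t-1$
from both bounds are then connected within the bounds.
\end{remark}

With a little more room, the nonnegativity constraints hardly lengthen
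the walk.  The next theorem is proved in Section~\ref{sec:short}.

\begin{thm}
\label{thm:short}
Suppose that all moves in $\cB$ have degree at most $t$, and that all
entries of $u,v\in\NN^n$ are at least an integer $s\ge20t$.  If $v-u$
is a sum of $\ell$ elements of $\pm\cB$, then $u$ and $v$ are joined
by a walk with at most $\ell^{\,1+24t/s}$ steps.
\end{thm}

\section{Hierarchical models and their basic moves}
\label{sec:models}

Let $V$ be a finite set of variables, where $v\in V$ takes values in
$[d_v]=\{1,\dots,d_v\}$ and $d_v\ge2$.  The elements of
$\cX=\prod_v[d_v]$ are \emph{cells}, and a \emph{table} is an element
of~$\NN^\cX$.  For $F\subseteq V$, the \emph{$F$-marginal} of a table
is obtained by summing over the variables outside~$F$.  A simplicial
complex $\Delta$ on $V$ defines a \emph{hierarchical model}.  Its
matrix $A_\Delta$ computes the $F$-marginals for all $F\in\Delta$.

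Let $W$ be a minimal non-face of $\Delta$, and let $x,x'$ be cells
that differ exactly in the coordinates in~$W$.  For $U\subseteq W$ let
$x^U$ be the cell that agrees with $x'$ on $U$ and with $x$ elsewhere.
The vector
\[
\sum_{U\subseteq W}(-1)^{|U|}e_{x^U}
\]
is a \emph{basic move}.  It has degree $2^{|W|-1}$, and it lies in the
kernel of $A_\Delta$ because no face contains~$W$.  The next lemma is
well known (compare~\cite{HS}); we include the short argument.

\begin{lemma}
\label{lem:basic}
The basic moves generate $\ker_\ZZ A_\Delta$.
\end{lemma}

\begin{proof}
Let $\sigma(x)=\{v:x_v\ne1\}$.  If $\sigma(x)\notin\Delta$, choose a
minimal non-face $W\subseteq\sigma(x)$, and let $x'$ arise from $x$ by
setting the coordinates in $W$ equal to one.  The resulting basic move
rewrites $e_x$ in terms of cells with smaller~$\sigma$.  Hence every
element of $\ker_\ZZ A_\Delta$ is congruent, modulo basic moves, to an
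element $w$ supported on cells with $\sigma(x)\in\Delta$.  If $w\ne0$,
pick $x$ in its support with $\sigma(x)$ maximal.  Then $w_x$ is an
entry of the $\sigma(x)$-marginal of $w$, a contradiction.
\end{proof}

The \emph{graphical model} of a graph $G$ on $V$ is the hierarchical
model of its complex of cliques.  We call the corresponding marginals
\emph{$G$-marginals} and denote the toric ideal by~$I_G$.  The minimal
non-faces are the non-edges $\{a,b\}$, so all basic moves are
quadratic.  They express that $X_a$ and $X_b$ are independent given
the other variables.  They are among the quadratic moves of the global
Markov statements, which generate an ideal $I_{\gl(G)}\subseteq I_G$.

The Hammersley--Clifford theorem~\cite{Besag} says that a strictly
positive distribution satisfying these statements belongs to the
model.  In algebraic terms, $I_G=I_{\gl(G)}:\pi^\infty$, where now
$\pi=\prod_{x\in\cX}p_x$.  The equality $I_G=I_{\gl(G)}$ holds if and
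only if $G$ is chordal~\cite{Dobra,GMS}.

\section{Positive entries and positive margins in graphical models}
\label{sec:graphical}

Although $I_{\gl(G)}$ need not be radical~\cite[Section~4]{KRS}, the
first power of $\pi$ always suffices in the Hammersley--Clifford
theorem.

\begin{thm}
\label{thm:HC}
For every graph $G$ and all numbers of levels $d$, the following hold.
\begin{enumerate}
\item Any two strictly positive tables with the same $G$-marginals are
connected by the quadratic basic moves.
\item Any two tables with the same $G$-marginals are joined by a
sequence of these moves along which all entries are at least $-1$.
\item $I_G=I_{\gl(G)}:\pi$ and
$I_{\gl(G)}=I_G\cap(I_{\gl(G)}+\langle\pi\rangle)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem~\ref{thm:main} with $t=2$, combined with
Lemma~\ref{lem:basic}.  For (2), apply (1) to $u+\one$ and $v+\one$.
Part (3) is Corollary~\ref{cor:ideal} with $t=2$.
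\end{proof}

In (2) the value $-1$ cannot be replaced by $0$ for any graph that is
not chordal.  Part (2) gives an irreducible chain for exact tests in
every graphical model, whatever the observed table.  One runs a
Metropolis chain with quadratic moves on the tables with entries at
least $-1$, for any positive weights that extend the target
distribution, and records its visits to the nonnegative tables.

The same proof applies to all hierarchical models.

\begin{thm}
\label{thm:hier}
Suppose that every minimal non-face of $\Delta$ has at most $k$
elements.  Then any two tables with the same marginals are joined by a
sequence of basic moves along which all entries are at least
$1-2^{k-1}$.\qed
\end{thm}

This bound depends neither on the number of variables nor on their
numbers of levels.  For the no-three-way interaction model it is $-3$;
we do not recover the value $-1$ conjectured for that model
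in~\cite{YB}.

We turn to positive marginals.  Following~\cite{KRS}, the pair $(G,d)$
has the \emph{positive margins property} if the global Markov moves
connect every fiber whose $G$-marginals are strictly positive.  The
following theorem is proved in Section~\ref{sec:cycles}.

\begin{thm}
\label{thm:chordal}
Suppose that $G$ has an induced cycle of length at least four, all of
whose vertices have at least four levels.  Then some fiber with
strictly positive $G$-marginals is not connected by any set of
quadratic moves.  Consequently, if $d_v\ge4$ for all $v$, then $(G,d)$
has the positive margins property if and only if $G$ is chordal.
\end{thm}

The Latin square construction in~\cite[Section~4]{KRS} produces
disconnected fibers even in the interior of the marginal cone, but its
number of levels grows with the graph.  It is conjectured there that
failure of the positive margins property persists when levels are
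added.  Theorem~\ref{thm:chordal} confirms this whenever all variables
have at least four levels.

Binary cycles have the positive margins property, and the ternary
four-cycle does not~\cite{KRS}.  This leaves a gap.

\begin{question}
Do long cycles with ternary variables have the positive margins
property?
\end{question}

\begin{question}
Under the hypotheses of Theorem~\ref{thm:main}, is there always a walk
whose length is polynomial in the least number of elements of $\pm\cB$
with sum $v-u$?
\end{question}

\section{Cubes and critical coordinates}
\label{sec:cubes}

In this section we prove Theorem~\ref{thm:weighted}.  Let
$m^1,\dots,m^r$ be the nonzero moves in $\cB$.  We allow real
coefficients and consider the affine map
\[
y:\RR^r\to\RR^n,\qquad y(\alpha)=u+\sum_{j=1}^r\alpha_jm^j.
\]
An integer vector $w\in\ZZ^r$ is a \emph{relation} if
$\sum_jw_jm^j=0$.

A \emph{cube} is a product $Q=Q_1\times\dots\times Q_r$ in which each
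factor is an integer point or an interval $[a,a+1]$ with $a\in\ZZ$.
Let $F(Q)$ be the set of indices of the interval factors, so that
$\dim Q=|F(Q)|$.  We write $Q^\circ$ for the relative interior and
$\partial Q=Q\setminus Q^\circ$.  The sets $Q^\circ$
partition~$\RR^r$.  The minimum of $y_i$ on a cube is attained at a
vertex, so it is an integer.

\begin{defn}
A coordinate $i\in[n]$ is \emph{critical} for the cube $Q$ if
$\min_Qy_i<0$.  Put
\[
P_Q=\{\alpha\in Q: y_i(\alpha)\ge t_i-1
\text{ for all $i$ critical for $Q$}\}.
\]
The cube is \emph{active} if $P_Q$ meets $Q^\circ$.
\end{defn}

Each $P_Q$ is compact and convex.  A cube consisting of one lattice
point $\beta$ is active exactly when $y(\beta)\ge0$.  Passing to a
face can only remove critical coordinates, and so
\begin{equation}
\label{eq:face}
P_Q\cap Q'\subseteq P_{Q'}\qquad\text{for every face $Q'$ of $Q$.}
\end{equation}
Let $U$ be the union of all the sets $P_Q$.  The theorem will follow
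from the next proposition.

\begin{prop}
\label{prop:kappa}
There is a map $\kappa$ from $U$ to the set of connected components of
the walk on $\NN^n$ with the following properties.
\begin{enumerate}
\item[(i)] If $\beta\in U\cap\ZZ^r$, then $\kappa(\beta)$ is the
component of $y(\beta)$.
\item[(ii)] The map $\kappa$ is constant on each $P_Q$.
\item[(iii)] If $\alpha\in U$ and $w$ is a relation, then
$\kappa(\alpha+w)=\kappa(\alpha)$.
\end{enumerate}
\end{prop}

We need two lemmas.  The count in the first one is that
of~\cite{KLRTVV}.

\begin{lemma}
\label{lem:count}
Let $Q$ be a cube of dimension $k$ with $P_Q\ne\emptyset$.  Then $Q$
has at most $k$ critical coordinates.  If $Q$ is active and has
exactly $k$ of them, then:
\begin{enumerate}
\item[(a)] a coordinate $i$ is critical if and only if $m^j_i\ne0$ for
some $j\in F(Q)$;
\item[(b)] $\sum_im^j_i/t_i=0$ for all $j\in F(Q)$;
\item[(c)] for each critical $i$ we have $\min_Qy_i=-1$, and
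$y_i=t_i-1$ on all of $P_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in P_Q$.  For $j\in F(Q)$ let $\theta_j\in[0,1]$ be the
distance from $\alpha_j$ to the lower end of $Q_j$.  Then
\begin{equation}
\label{eq:drop}
\delta_i:=y_i(\alpha)-\min_Qy_i
=\sum_{j\in F(Q)}\Bigl(\theta_j(m^j_i)^++(1-\theta_j)(m^j_i)^-\Bigr).
\end{equation}
By~\eqref{eq:weights}, each $j$ contributes at most one to
$\sum_i\delta_i/t_i$, so this sum is at most~$k$.  A critical
coordinate has $y_i(\alpha)\ge t_i-1$ and $\min_Qy_i\le-1$, and hence
$\delta_i\ge t_i$.  This proves the first claim.

If there are exactly $k$ critical coordinates, then all these
inequalities are equalities, which gives~(c).  Moreover, $\delta_i=0$
for all other coordinates.  Now choose $\alpha\in Q^\circ$, so that
$0<\theta_j<1$ for all $j\in F(Q)$.  Then (a) follows
from~\eqref{eq:drop}.  Both inequalities in~\eqref{eq:weights} must be
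equalities for each $m^j$ with $j\in F(Q)$, and their difference
is~(b).
\end{proof}

Call an active cube $Q$ of dimension $k\ge2$ \emph{tight} if it has
$k$ critical coordinates and the moves $m^j$, $j\in F(Q)$, span a
space of dimension $k-1$.

\begin{lemma}
\label{lem:boundary}
If $Q$ is active, has dimension $k\ge2$, and is not tight, then
$P_Q\cap\partial Q$ is nonempty and path connected.
\end{lemma}

\begin{proof}
Consider the linear forms $\lambda_i(z)=\sum_{j\in F(Q)}z_jm^j_i$ on
$\RR^{F(Q)}$, for critical~$i$.  If there are $k$ of them, then they
are dependent by Lemma~\ref{lem:count}(a) and~(b).  Since $Q$ is not
tight, their rank is then at most $k-2$.  If there are fewer than $k$,
then either their rank is at most $k-2$, or they are $k-1$ independent
forms.  In every case there are linearly independent vectors
$z,z'\in\RR^{F(Q)}$ with
\[
\lambda_i(z)=0\quad\text{and}\quad\lambda_i(z')\ge0
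\qquad\text{for all critical }i.
\]
Let $\Pi$ be the set of points in the affine hull of $Q$ with
$y_i\ge t_i-1$ for all critical~$i$.  It is convex, it satisfies
$\Pi\cap Q=P_Q$, and it is closed under adding elements of the
half-plane $\RR z+\RR_{\ge0}z'$.  Fix $\alpha\in P_Q\cap Q^\circ$.
The line $\alpha+\RR z$ meets $\partial Q$, so $P_Q\cap\partial Q$ is
not empty.

Let $\beta\in P_Q\cap\partial Q$.  For some $j\in F(Q)$ the number
$\beta_j$ is an endpoint of $Q_j$, so one of the rays
$\beta\pm\RR_{\ge0}z$ avoids~$Q^\circ$.  For large $R$, the segment
from $\beta\pm Rz$ to $\alpha\pm Rz$ avoids $Q$, and so does the arc
\[
\alpha+R(z\cos\tau+z'\sin\tau),\qquad0\le\tau\le\pi,
\]
which joins $\alpha+Rz$ to $\alpha-Rz$.  All these curves lie
in~$\Pi$.  Hence any two points of $P_Q\cap\partial Q$ are joined by a
path in $\Pi\setminus Q^\circ$.  Project this path onto $\partial Q$
along the rays issuing from~$\alpha$.  The projection is continuous
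and fixes the endpoints, and by convexity its image lies
in $P_Q\cap\partial Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
We define $\kappa$ on the sets $P_Q$ in order of increasing dimension.
Within each dimension the tight cubes come last.  The $P_Q$ form a
locally finite family of closed sets.  Therefore, at every stage,
property~(ii) implies that $\kappa$ is constant along any path in the
union of the sets already treated.

In dimension zero we define $\kappa$ by~(i).  Let $Q$ have dimension
$k\ge1$.  By~\eqref{eq:face}, $\kappa$ is already defined on
$P_Q\cap\partial Q$.  If $Q$ is not active, then the convex set $P_Q$
lies in a single proper face of $Q$, and there is nothing to do.  If
$Q$ is active, we show that $P_Q\cap\partial Q$ is nonempty and that
$\kappa$ is constant on it.  We then give $\kappa$ this value on
$P_Q\cap Q^\circ$, where it has not been defined before.  This rule
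preserves~(iii), because translation by a relation preserves $y$ and
permutes the cubes.

Suppose first that $k=1$.  If $Q$ had a critical coordinate, then by
Lemma~\ref{lem:count}(a) and~(b) its move would have exactly one
nonzero entry and weighted sum zero, which is impossible.  So $P_Q=Q$,
and $y$ maps the two endpoints of $Q$ to points of $\NN^n$ that differ
by a move.  They lie in the same component.

If $k\ge2$ and $Q$ is not tight, the claim follows from
Lemma~\ref{lem:boundary}.

Finally, let $Q$ be tight, and fix $\alpha\in P_Q\cap Q^\circ$.  The
relations supported on $F(Q)$ are the integer multiples of a single
primitive vector~$z$.  By Lemma~\ref{lem:count}(a) and~(c), $y$ is
constant on~$P_Q$.  Hence $P_Q$ is the intersection of $Q$ with the
line $\alpha+\RR z$, say
\[
P_Q=\{\alpha+sz:s_0\le s\le s_1\}.
\]
Here $s_1-s_0\le1$, since $z$ is a nonzero integer vector.  The set
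$P_Q\cap\partial Q$ consists of the two endpoints of this segment.  To
compare them we leave $Q$ and follow the line to the translate $Q+z$.

Let $s_1\le s\le s_0+1$, put $\gamma=\alpha+sz$, and let $Q'$ be the
cube whose relative interior contains~$\gamma$.  It lies in the affine
hull of~$Q$.  A coordinate that is not critical for $Q$ is constant
and nonnegative on this affine hull, by Lemma~\ref{lem:count}(a), so
it is not critical for~$Q'$.  The other coordinates satisfy
$y_i(\gamma)=y_i(\alpha)=t_i-1$.  Thus $\gamma\in P_{Q'}$.

We claim that $Q'$ has already been treated.  Otherwise $Q'$ is tight
of dimension $k$, and $Q'=Q+w$ for an integer vector $w$ supported
on~$F(Q)$.  By Lemma~\ref{lem:count}(a), the two cubes have the same
critical coordinates, and by~(c) each of these has minimum $-1$ on
both cubes.  So $\sum_jw_jm^j_i=0$ for all critical $i$, and by~(a)
this holds for all other $i$ as well.  Hence $w=hz$ with $h\in\ZZ$.
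Now $\gamma-hz\in Q^\circ$, which means $s_0<s-h<s_1$.  This forces
$0<h<1$, a contradiction.

It follows that $\kappa$ is constant on the part of the line with
$s_1\le s\le s_0+1$.  Using (iii) for the last step, we get
\[
\kappa(\alpha+s_1z)=\kappa(\alpha+(s_0+1)z)=\kappa(\alpha+s_0z).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Choose $\beta\in\ZZ^r$ with $y(\beta)=v$.  On the segment from $0$ to
$\beta$ we have $y_i\ge t_i-1$ for all $i$, because this holds at both
ends.  So the segment lies in $U$, and $\kappa$ is constant on it.  By
Proposition~\ref{prop:kappa}(i), $u=y(0)$ and $v=y(\beta)$ belong to
the same component.
\end{proof}

\section{Short paths}
\label{sec:short}

When the entries are larger, only a small fraction of the dimension of
a cube is taken up by critical coordinates.  We can then nearly halve
the dimension in each step, instead of lowering it by one.  As in the
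proof of the Steinitz lemma in~\cite{GS}, we use that an extreme point
of a cube cut by $b$ linear equations has at most $b$ non-integer
coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Write $v-u=m^1+\dots+m^\ell$ with $m^j\in\pm\cB$, and use the notation
of Section~\ref{sec:cubes} for this list, with all thresholds equal to
$s+1$.  Put $\eta=t/s\le1/20$.  If $Q$ has dimension at most $k$ and
$P_Q\ne\emptyset$, then~\eqref{eq:drop} gives $\sum_i\delta_i\le tk$.
Since $\delta_i\ge s+1$ for critical $i$, the cube has at most
$\eta k$ critical coordinates.

Let $k_h=\ell\,(\frac12+4\eta)^h$.  A \emph{chain of level $h$}
consists of points $0=\alpha^0,\alpha^1,\dots,\alpha^{2^h}=\one$ and
faces $Q^1,\dots,Q^{2^h}$ of $[0,1]^\ell$, of dimension at most $k_h$,
such that $\alpha^{a-1},\alpha^a\in P_{Q^a}$ for all~$a$.  The cube
$[0,1]^\ell$ gives a chain of level zero.  Given a chain of level $h$
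with $\eta k_h\ge1$, we construct one of level $h+1$.  Abbreviate
$k=k_h$.

First consider an inner point $\alpha^a$, which lies in the cube
$Q^a\cap Q^{a+1}$.  Cut this cube by the equations
$y_i=y_i(\alpha^a)$, for all $i$ that are critical for $Q^a$ or
$Q^{a+1}$, and replace $\alpha^a$ by an extreme point of the resulting
polytope.  After doing so for all inner points, we have a chain whose
points have at most $2\eta k$ non-integer coordinates each.

Next let $\alpha,\alpha'\in P_Q$ be consecutive points of the chain.
Let $E$ be the set of indices at which $\alpha$ or $\alpha'$ is not an
integer, and let $D$ be the set of the other indices at which they
differ.  Then $|E|\le4\eta k$ and $|D|+|E|\le k$.  Consider the points
$\gamma\in Q$ that agree with the midpoint
$\bar\alpha=(\alpha+\alpha')/2$ outside $D$ and satisfy
\[
y_i(\gamma)=y_i(\bar\alpha)\ \text{ for all $i$ critical for $Q$},
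\qquad
\sum_{j\in D}|\gamma_j-\alpha_j|=\frac{|D|}2.
\]
The last condition is linear on $Q$.  These points form a polytope
that contains $\bar\alpha$ and is contained in~$P_Q$.  An extreme
point $\gamma$ has at most $\eta k+1$ non-integer coordinates in~$D$.
So it differs from $\alpha$ in at most $|D|/2+\eta k+1$ coordinates in
$D$, and the smallest cube containing $\alpha$ and $\gamma$ has
dimension at most
\[
|E|+\frac{|D|}2+\eta k+1
\le\Bigl(\frac12+3\eta\Bigr)k+1\le k_{h+1}.
\]
The same holds for $\gamma$ and $\alpha'$.  By~\eqref{eq:face},
inserting $\gamma$ between each pair of consecutive points yields a
chain of level $h+1$.

Stop at the first $h$ with $\eta k_h<1$.  Now no cube of the chain has
a critical coordinate, so $y\ge0$ on all of them.  Replace each inner
point by a vertex of $Q^a\cap Q^{a+1}$, and join consecutive points
along edges of the cubes.  The image under $y$ is a walk from $u$ to
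$v$ with at most $2^hk_h=\ell(1+8\eta)^h$ steps.  If $h\ge1$, then
$0.7^{h-1}\ell\ge k_{h-1}\ge20$, and hence $h\le3\ln\ell$.  In all
cases $(1+8\eta)^h\le\ell^{24\eta}$.
\end{proof}

\section{Cycles with four levels}
\label{sec:cycles}

In this section we prove Theorem~\ref{thm:chordal}.  We begin with a
cycle of length $N\ge4$, with vertices $0,\dots,N-1$ and with the four
levels $\{0,1\}^2$.  A cell is then a pair of binary strings of
length~$N$.

Extend each string to $\ZZ$ by the rule $\xi(i+N)=1-\xi(i)$, and call
$\xi(i-1)\xi(i)$ its \emph{pattern at step $i$}.  Knowing the edge
marginals of a table is equivalent to knowing, for every step, how
often each pair of patterns occurs.  A string changes its value at an
odd number of the steps $1,\dots,N$.  The strings with exactly one
change are the strings $\xi^a$, $a\in\ZZ/2N\ZZ$, whose pattern at step
$i$ is
\begin{equation}
\label{eq:patterns}
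\begin{cases}
01&\text{if }a-i\equiv0,\\
00&\text{if }a-i\equiv1,\dots,N-1,\\
10&\text{if }a-i\equiv N,\\
11&\text{if }a-i\equiv-1,\dots,-(N-1),
\end{cases}
\pmod{2N}.
\end{equation}
Write $[a,b]$ for the cell $(\xi^a,\xi^b)$ and also for its unit
table, and let $S$ be the set of these cells.  On each edge, all
sixteen pairs of levels occur in~$S$.  The total number of changes in
a table is determined by its marginals, and it equals twice the sample
size exactly when the table is supported on~$S$.  So if one table of a
fiber is supported on $S$, then all of them are.

Let $g(a,b)$ be the representative of $b-a$ in $\{-N+1,\dots,N\}$.
Define a linear function $\phi$ on the tables supported on $S$ by
\[
\phi([a,b])=
\begin{cases}
g(a,b)&\text{if }0<g(a,b)<N,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{lem:invariant}
Two tables of sample size two that are supported on $S$ and have the
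same edge marginals have the same value of $\phi$.
\end{lemma}

\begin{proof}
The pattern $01$ at step $i$ occurs only in $\xi^i$.  So the marginals
determine the multiset of first indices and the multiset of second
indices.  If the two tables are different, then they are
\[
[a,b]+[a',b']\quad\text{and}\quad[a,b']+[a',b],
\qquad a\ne a',\ b\ne b'.
\]
At step $a$, each table has exactly one cell whose first pattern
is~$01$.  Hence $\xi^b$ and $\xi^{b'}$ have the same pattern at
step~$a$.  As $b\ne b'$, it follows from~\eqref{eq:patterns} that
$g(a,b)$ and $g(a,b')$ both lie in $(0,N)$ or both lie in $(-N,0)$.
The same argument at steps $a'$ and $b$ shows that all four values of
$g$ lie in the same one of these intervals.  In the negative case
$\phi$ vanishes on both tables.  In the positive case the number
\[
g(a,b)+g(a',b')-g(a,b')-g(a',b)
\]
is divisible by $2N$ and has absolute value less than $2N$, so it is
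zero.
\end{proof}

\begin{lemma}
\label{lem:pair}
Let $T_j=\sum_{a\in\ZZ/2N\ZZ}[a,a+j]$.  The tables $T_2+T_{-1}$ and
$T_1+T_{-2}$ have the same edge marginals but different values
of~$\phi$.
\end{lemma}

\begin{proof}
Let $0<j<N$.  By~\eqref{eq:patterns}, at every step the table $T_j$
shows
\begin{itemize}
\item each of $(01,00)$, $(00,10)$, $(10,11)$, $(11,01)$ once,
\item each of $(00,11)$, $(11,00)$ exactly $j-1$ times, and
\item each of $(00,00)$, $(11,11)$ exactly $N-1-j$ times.
\end{itemize}
So the marginals of $T_2-T_1$ are unchanged when the two strings are
exchanged.  This exchange turns $T_j$ into $T_{-j}$, and hence
$T_2-T_1$ and $T_{-2}-T_{-1}$ have the same marginals.  The values of
$\phi$ on the two tables in the statement are $4N$ and $2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Let $Z$ be the given induced cycle.  For each $v\in Z$ choose a
surjection $[d_v]\to\{0,1\}^2$ and a right inverse of it.  Applying
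the surjections and forgetting the variables outside $Z$ defines a map
$\psi$ from the cells of $G$ to the cells of the cycle.  The right
inverses, together with the level $1$ outside $Z$, define a map
$\iota$ in the other direction with $\psi\iota=\mathrm{id}$.  Extend
both maps linearly to tables.  Let $w$ be the indicator table of
$\psi^{-1}(S)$, and put
\[
u=w+\iota(T_2+T_{-1}),\qquad v=w+\iota(T_1+T_{-2}).
\]
A clique of $G$ meets $Z$ in at most a vertex or an edge.  Therefore
$w$ has strictly positive $G$-marginals, and by Lemma~\ref{lem:pair}
the tables $u$ and $v$ have the same $G$-marginals.

The $G$-marginals of a table determine the edge marginals of its image
under~$\psi$.  So every table in the fiber of $u$ is mapped to a table
supported on~$S$.  A quadratic move replaces two observations by two
others with the same $G$-marginals, and by Lemma~\ref{lem:invariant}
it preserves $\phi\circ\psi$.  By Lemma~\ref{lem:pair} this function
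takes different values at $u$ and $v$, so these tables are not
connected.

For the last assertion, a graph that is not chordal has an induced
cycle of length at least four.  For a chordal graph the global Markov
moves form a Markov basis~\cite{Dobra,GMS}.
\end{proof}

\end{document}
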